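\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Gam}{{\bf\Gamma}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\title{Galois conjugacy of soluble regular maps\\ over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalised Paley maps have metabelian automorphism groups and are defined over cyclotomic fields. We show that one more step in the derived series removes every local restriction on the field of definition: for each prime $p$, every finite extension of $\Q_p$ is a completion of the field of definition of a regular dessin whose automorphism group has derived length at most $3$. The same holds for regular dessins, and for orientably regular maps, with $p^a\ell^b$ edges, where $\ell$ is any prescribed prime other than $p$. The absolute Galois group of $\Q_p$ therefore acts faithfully on each of these classes. Neither the derived length nor the number of primes can be reduced. As a by-product we obtain a proof, without automorphic forms, of the theorem of Chenevier and Clozel on number fields ramified at two primes.
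\end{abstract}

\section{Introduction}

In Grothendieck's theory of {\it dessins d'enfants}~\cite{Gro, JW}, a bipartite map on a compact oriented surface determines a covering of the projective line defined over a number field, and the group $\Gam=\Gal(\overline\Q/\Q)$ permutes these maps. A basic problem is to decide how much of $\Gam$ can be seen in a given class of highly symmetric maps. Gonz\'alez-Diez and Jaikin-Zapirain~\cite{GJ} proved that $\Gam$ acts faithfully on the class of all regular dessins, but their theorem places no restriction on the composition factors of the automorphism groups.

Many of the regular maps whose Galois orbits are actually known have soluble groups, and their fields of definition are very special. The generalised Paley maps, characterised by Jones in~\cite{Jon}, are typical: their groups are metabelian, and they are defined over subfields of cyclotomic fields. Other families with cyclotomic fields of definition appear in~\cite{JSW}. Even finding explicit regular dessins with non-abelian fields of definition has taken some effort, as in~\cite{DKU}. One is led to ask whether solubility of the group forces the field to be special.

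Here we answer the local form of this question, at every prime $p$. Theorem~5.1 shows that {\sl every\/} finite extension of $\Q_p$ is a completion of the field of definition of a regular dessin with a soluble automorphism group $G$. We may require either that $G$ has derived length at most $3$, or that $|G|=p^a\ell^b$ for a given prime $\ell\neq p$. With their vertex colours ignored, these dessins are orientably regular maps. It follows (Theorem~6.1) that each decomposition group in $\Gam$ acts faithfully on the regular dessins whose groups have derived length at most $3$. By Proposition~2.2, neither metabelian groups nor groups of order a power of a single fixed prime are sufficient. The case $|G|=p^a\ell^b$ strengthens the theorem of Chenevier and Clozel~\cite{CC} that the absolute Galois group of $\Q_p$ embeds in the Galois group of the maximal extension of $\Q$ unramified outside $p$ and $\ell$. We do not decide whether the whole of $\Gam$ acts faithfully on soluble regular dessins.

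The method is to find a soluble covering whose reduction mod~$(p)$ has a component of positive genus above a given small $p$-adic disc, and then to mark such components by means of an unramified abelian covering. The first step is a form of the `resolution of nonsingularities' introduced by Tamagawa~\cite{Tam}. The idea of producing these components near a zero of a logarithmic differential, used in Lemma~3.2, is due to Lepage~\cite{Lep}, who applied it to Mumford curves. Mochizuki and Tsujimura~\cite{MT} have proved resolution of nonsingularities for all hyperbolic curves over $p$-adic fields, using coverings whose degrees involve only $p$ and one other prime. Our Proposition~4.3 is close to a special case of their theorem, though we give a direct and elementary proof. The points which I believe to be new are that metabelian coverings suffice for our purpose (Proposition~4.1), that each $p$-adic field can be realised exactly, and the application to~\cite{CC}.

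After some preliminaries in \S 2, we study components of positive genus in \S 3 and construct the required coverings in \S 4. The main theorem is proved in \S 5, and its consequences for Galois actions are given in \S 6.

\section{Regular dessins and their $p$-adic fields}

For background on dessins, see~\cite{JW}. A dessin $\cal D$ corresponds to a connected covering $X\to{\bf P}^1$ over $\overline\Q$, branched at most over $0, 1$ and $\infty$. It is {\sl regular\/} if this covering is Galois; the covering group $G={\rm Aut}\,{\cal D}$ then has order equal to the number of edges. The stabiliser of a regular dessin $\cal D$ in $\Gam$ fixes a number field $L$, and $\cal D$ can be defined over $L$ (see~\cite[Ch.~5]{JW}), so we call $L$ its {\sl field of definition}.

Throughout, $p$ and $\ell$ are distinct primes, $\zeta_n$ is a primitive $n$-th root of $1$, and $K$ is an algebraic closure of $\Q_p$, with absolute value $|\cdot|$. We fix an embedding $\overline\Q\subset K$, which identifies $\Gam_p=\Gal(K/\Q_p)$ with a decomposition group in $\Gam$. The {\sl $p$-adic field\/} of $\cal D$ is the completion $L\Q_p$ of $L$ in $K$. Equivalently, it is the fixed field of the stabiliser of $\cal D$ in $\Gam_p$.

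The coverings in question are the same over $K$ as over $\overline\Q$, and it is convenient to describe them by their function fields. Let $\cal F$ be a maximal algebraic extension of $K(t)$ unramified outside $t=0, 1, \infty$. Then $\Delta=\Gal({\cal F}/K(t))$ is a free profinite group of rank $2$, and the regular dessins correspond to the finite Galois extensions $F$ of $K(t)$ in $\cal F$. An element $\sigma\in\Gam_p$ acts by sending $F$ to its image under any extension of $\sigma$ to $\cal F$ which fixes $t$.

Let
\[s=4t(1-t).\]
Since the involution $t\mapsto 1-t$ permutes $0, 1$ and $\infty$, the field $\cal F$ is Galois over $\Q_p(s)$. We denote its Galois group by $\Pi$. Restriction to $K$ gives an epimorphism $\Pi\to\Gam_p$, whose kernel $\Gal({\cal F}/K(s))$ contains $\Delta$ with index $2$.

We call a regular dessin $\cal D$ {\sl symmetric\/} if its function field $F$ is Galois over $K(s)$. This means that an orientation-preserving automorphism of the underlying map $\cal M$ transposes the two vertex colours. In this case $\cal M$ is orientably regular, with Bely\u{\i} function $s$ and with $|G|$ edges, and ${\rm Aut}^+{\cal M}=\Gal(F/K(s))$ contains $G$ with index $2$. A connected bipartite map has only two proper $2$-colourings, and here they give isomorphic dessins, so $\cal D$ and $\cal M$ have the same stabiliser in $\Gam$ and hence the same field of definition.

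A finite extension of $K(t)$ in $\cal F$ will be called {\sl invariant\/} if it is preserved by $\Pi$.

\begin{lemma}
Each finite extension $F_0$ of $K(t)$ in $\cal F$ lies in a smallest invariant field $F$.
\begin{itemize}
\item[{\rm (a)}] If $F_0/K(t)$ is Galois with a metabelian group, then $\Gal(F/K(t))$ is metabelian.
\item[{\rm (b)}] If $F_0$ is obtained from $K(t)$ by a chain of Galois extensions, each of degree a power of $p$ or of $\ell$, then $\Gal(F/K(t))$ has order $p^a\ell^b$ for some $a$ and $b$.
\end{itemize}
\end{lemma}

\pf The normal subgroup $\Delta$ of $\Pi$ has only finitely many open subgroups of each index, so $F_0$ has finitely many images under $\Pi$. Their compositum is $F$. In case (a), $\Gal(F/K(t))$ embeds in a direct product of metabelian groups. In case (b), let $R$ be the smallest closed normal subgroup of $\Delta$ with a pro-$\{p,\ell\}$ quotient. It is characteristic in $\Delta$, and it has no non-trivial $p$-group or $\ell$-group as a quotient. By induction along the chain, $R$ fixes $F_0$ pointwise. Being normal in $\Pi$, it then fixes $F$ pointwise. \done

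The next result, which uses only standard arguments, shows the limits of what can be hoped for.

\begin{prop}
The group $\Gam_p$ does not act faithfully on the regular dessins with metabelian automorphism groups. Nor, for any fixed prime $q$, does it act faithfully on those whose automorphism groups are $q$-groups.
\end{prop}

\pf A rational base point gives an action of $\Gam_p$ by automorphisms of $\Delta$, inducing its action on regular dessins. On $\Delta/\Delta'$ it acts through the cyclotomic character. (All derived subgroups are taken to be closed.)

It follows that $\Gam_p'$ acts trivially on $\Delta/\Delta'$, and hence acts on $\Delta'/\Delta''$ by automorphisms of modules over the completed group ring of $\Delta/\Delta'$. This ring is commutative, and the module is generated by the commutator of two generators of $\Delta$, so these automorphisms commute. Thus $\Gam_p''$ acts trivially on both $\Delta/\Delta'$ and $\Delta'/\Delta''$. Any two automorphisms of $\Delta/\Delta''$ with this property commute, so $\Gam_p'''$ acts trivially on $\Delta/\Delta''$. However $\Gam_p'''\neq 1$, since the wild inertia group is a free pro-$p$ group of infinite rank~\cite[\S VII.5]{NSW}.

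Similarly the open subgroup of $\Gam_p$ fixing $\zeta_q$ acts trivially on $\Delta/\Delta'\Delta^q$, so it acts on the maximal pro-$q$ quotient of $\Delta$ through a pro-$q$ group. Since $\Gam_p$ maps onto $\widehat\Z$, it has no open pro-$q$ subgroup. \done

\section{Components of positive genus}

Let $F$ be the function field of a smooth projective curve $X$ over $K$. By a {\sl component\/} $w$ of $F$ we mean an absolute value $|\cdot|_w$ on $F$ which extends that of $K$, and whose residue field is transcendental over the residue field $\overline{\bf F}_p$ of $K$. This residue field is the function field of a smooth projective curve over $\overline{\bf F}_p$, and its genus is called the {\sl genus\/} of $w$. The basic example, of genus $0$, is the Gauss absolute value on $K(x)$, given on polynomials by $|\sum c_ix^i|=\max|c_i|$. We will use two standard facts.

First, $w$ extends to any finite extension of $F$. Each extension is a component whose residue field has finite degree over that of $w$, so its genus is at least the genus of $w$.

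Secondly, $X$ has a semistable model over the ring of integers of some finite extension of $\Q_p$~\cite{DM}. Each irreducible component of the geometric special fibre defines a component of $F$, whose genus is that of its normalisation, and every component of $F$ of positive genus arises in this way (see~\cite[\S\S 3--4]{BPR}, where components are called points of type $2$).

Let $V$ be a set of components of $F$ of positive genus. In a fixed algebraic closure of $F$, consider the cyclic extensions of degree $\ell$ which correspond to unbranched coverings of $X$, and in which every component of positive genus outside $V$ splits completely. Let $F_V$ be their compositum with $F$.

\begin{lemma}
The field $F_V$ corresponds to a finite unbranched covering of $X$, and $\Gal(F_V/F)$ is an elementary abelian $\ell$-group. A component of $F$ of positive genus splits completely in $F_V$ if and only if it is not in $V$.
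\end{lemma}

\pf The first assertion holds because $X$ has only finitely many unbranched cyclic coverings of degree $\ell$. Complete splitting is preserved by taking composita. It is therefore sufficient to find, for each component $w$ of positive genus, an unbranched cyclic covering of degree $\ell$ in which $w$ does not split, while all the other components of positive genus split completely.

Let $\cal X$ be a semistable model, with geometric special fibre $Y$. The normalisation of $Y$ is a disjoint union of smooth curves. The curve corresponding to $w$ has positive genus, and $\ell\neq p$, so it has a connected \'etale covering with group $C_\ell$. Over each of the other curves take the trivial covering with this group. At each node of $Y$ identify the fibres over the two branches by some $C_\ell$-equivariant bijection. The result is an \'etale $C_\ell$-covering of $Y$.

After a finite extension of the base ring, this lifts to an \'etale $C_\ell$-covering of $\cal X$~\cite[Exp.~X, Th\'eor\`eme~2.1]{SGA}. Its geometric generic fibre is an unbranched covering of $X$. Above $w$ it has a residue field extension of degree $\ell$, so it is connected and $w$ does not split. The other components of positive genus split completely, by Hensel's Lemma. \done

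The next lemma produces components of positive genus at a chosen position. It applies whenever there are many more branch points than the degree of a $p$-adic field containing them.

\begin{lemma}
Let $k\subset K$ have finite degree $d$ over $\Q_p$, let $B$ be a set of $N\geq 1$ elements of $k$ with
\[N>d\,(1+\lfloor\log_pN\rfloor),\eqno(3.1)\]
and let $\alpha\in k\setminus B$. Let $t\in K(z)$ take a finite value $\tau$ at $z=\alpha$, and let $r>0$. Then for all sufficiently large $n$ the field
\[F_n=K\bigl(z,\,(z-c)^{1/p^n}\;(c\in B)\bigr)\]
has a component $w$ of positive genus with $|t-\tau|_w<r$.
\end{lemma}

\pf Put $u=z-\alpha$ and $e_c=(c-\alpha)^{-1}$, so that $z-c$ is a constant multiple of $1-e_cu$. For $a=(a_c)\in\Z_p^B$ and $j\geq 1$ let
\[P_j(a)=\sum_{c\in B}a_ce_c^j\in k.\]
The conditions $P_j(a)=0$, where $j$ ranges over the powers $1, p, p^2, \ldots$ not exceeding $N$, amount to $d(1+\lfloor\log_pN\rfloor)$ homogeneous linear equations over $\Q_p$. By $(3.1)$ they have a solution $a\neq 0$ in $\Z_p^B$. The elements $e_c$ are distinct and non-zero, so Vandermonde's determinant shows that $P_j(a)\neq 0$ for some $j\leq N$. Let $m$ be the least such $j$. By our choice of $a$ it is not a power of $p$, so $m=p^im'$ where $m'>1$ is coprime to $p$. The series
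\[\lambda_a=\sum_{c\in B}a_c\log(1-e_cu)=-\sum_{j\geq m}\frac{P_j(a)}{j}u^j\]
has a positive radius of convergence, and its leading term is $\gamma u^m$ with $\gamma=-P_m(a)/m\neq 0$.

Let $\varpi=\zeta_p-1$, so that $|\varpi|=|p|^{1/(p-1)}$ is the radius of convergence of the exponential series. Given $n$, choose $\pi\in K$ with
\[\gamma\pi^m=p^{n-1}\varpi^p,\]
and put $x=u/\pi$. Let $\|\cdot\|$ be the Gauss absolute value on $K(x)=K(z)$. The completion of this field contains all power series in $x$ whose coefficients tend to $0$. Since $|\pi|\to 0$ as $n\to\infty$, for all large $n$ we have $\|t-\tau\|<r$, $\|e_cu\|<|\varpi|$ for each $c\in B$, and
\[\lambda_a=p^{n-1}\varpi^p(x^m+\varepsilon)\quad{\rm with}\quad\|\varepsilon\|<1.\eqno(3.2)\]
Fix such an $n$. Since $\lambda_a$ depends continuously on $a$, we may replace $a$ with a nearby element of $\Z^B$ while retaining $(3.2)$, with the same $m$. Then
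\[f=\prod_{c\in B}(1-e_cu)^{a_c}=\exp\lambda_a\]
is a rational function of $z$, and it has a $p^n$-th root $y$ in $F_n$. As $|\varpi|^p<|\varpi|$, the completion of $K(z)$ also contains
\[g=\exp(p^{1-n}\lambda_a)=1+\varpi^p(x^m+\varepsilon')\quad{\rm with}\quad\|\varepsilon'\|<1,\]
and $g^{p^{n-1}}=f$.

Let $w$ be any extension of $\|\cdot\|$ to $F_n$. In the completion of $F_n$ at $w$ the element $y^p/g$ is a root of $1$, so after multiplying $y$ by a root of $1$ we have $y^p=g$. Writing $y=1+\varpi v$ gives
\[v^p+\sum_{j=1}^{p-1}\binom{p}{j}\varpi^{j-p}v^j=x^m+\varepsilon'.\]
The coefficients of $v^j$ for $1<j<p$ have absolute value less than $1$, and the coefficient $p/\varpi^{p-1}$ of $v$ reduces to $-1$. Hence $|v|_w\leq 1$, and in the residue field of $w$ we have
\[\overline v^{\,p}-\overline v=\overline x^{\,m},\]
with $\overline x$ transcendental over $\overline{\bf F}_p$. Subtracting $\sum_{j=0}^{i-1}\overline x^{\,m'p^j}$ from $\overline v$ replaces $m$ with $m'$ in this equation. It then defines an Artin--Schreier curve of genus $(p-1)(m'-1)/2>0$, so $w$ has positive genus. \done

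\section{Two constructions}

In this section we fix $r>0$ and an element $\tau\in K$ with
\[|\tau-1|=|p|.\eqno(4.1)\]
To apply Lemma~3.2 we need a Bely\u{\i} function $t$ of genus $0$ for which many points above $\{0,1,\infty\}$, together with one point above $\tau$, lie in a $p$-adic field of small degree. The first construction uses the fact that there are $p^e-1$ roots of $1$ of order coprime to $p$ in an extension of degree only $e$.

\begin{prop}
There is an invariant field $F$, with $\Gal(F/K(t))$ metabelian, which has a component $w$ of positive genus satisfying $|t-\tau|_w<r$.
\end{prop}

\pf Let $E=\Q_p(\tau)$, and choose $e$ so large that
\[N=p^e-1>e^2\,|E:\Q_p|.\eqno(4.2)\]
Take $z\in{\cal F}$ with $z^N=t$, and let $B$ be the set of $N$-th roots of $1$. By $(4.1)$ and Hensel's Lemma, $\tau$ has an $N$-th root $\alpha\in E$, and $\alpha\not\in B$ since $\tau\neq 1$. The field $k=E(\zeta_N)$ has degree $d\leq e\,|E:\Q_p|$ over $\Q_p$, and $1+\lfloor\log_pN\rfloor=e$, so $(3.1)$ holds. Lemma~3.2 gives a field $F_n$ with a component of the required kind.

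The extension $F_n/K(z)$ is abelian, and it is unramified outside $B\cup\{\infty\}$, so we may regard $F_n$ as a subfield of $\cal F$. The automorphism $z\mapsto\zeta_Nz$ permutes the functions $z-c$ up to constant factors, so $F_n$ is Galois over $K(t)$, with a metabelian group. Now take the invariant field $F$ given by Lemma~2.1(a), and extend the component to $F$. \done

\noindent{\bf Example 4.1. Cubes and complete maps.} In this proof $\Gal(F_n/K(t))$ is the wreath product $C_{p^n}\wr C_N$, which has $AGL_1(p^e)$ as a quotient. If $p=2$ then the dessin corresponding to $F_1$ has white vertices of valency $2$; omitting them gives an orientably regular embedding of the $N$-cube. This covers each of the generalised Paley maps which embed the complete graph on $2^e$ vertices~\cite[Example~3.1]{Jon}. Thus for $p=2$ our dessins are branched coverings of complete maps.

\medskip

\noindent{\bf Example 4.2. Fields of small degree.} If $|E:\Q_p|\leq p-2$ then $(4.2)$ holds with $e=1$, so the groups $C_{p^n}\wr C_{p-1}$ are sufficient at this stage. For instance, the non-normal cubic field $\Q_5(\sqrt[3]{5})$ can be reached from $C_{5^n}\wr C_4$.

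\medskip

The integers $p^e-1$ involve many primes. To avoid this, our second construction keeps the field $k$ fixed and multiplies the number of branch points by repeatedly extracting $\ell$-th roots. (Towers of this general kind were used by Anderson and Ihara in~\cite{AI}.)

Let
\[D=\{c\in K\mid |c-1|<1\},\]
a subgroup of $K^*$. Let $U$ be a finite subset of ${\bf P}^1(K)$ with at least three points. A pair of distinct points $a, b\in U$ is {\sl isolated\/} in $U$ if some fractional linear function, with its zero at $a$ and its pole at $b$, sends $U\setminus\{a,b\}$ into $D$. This does not depend on the choice of coordinate. Since $D$ is a group, the function may be scaled to take the value $1$ at any chosen point of $U\setminus\{a,b\}$. In particular, if $\infty\in U\setminus\{a,b\}$ we may use $(z-a)/(z-b)$, so that the pair is isolated if and only if
\[|a-b|<|c-b|\quad\hbox{for all finite }c\in U\setminus\{a,b\}.\eqno(4.3)\]

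\begin{lemma}
There is a finite extension $k$ of $\Q_p$ with the following property. For each $j\geq 0$ there is a field $K(z)\subset{\cal F}$, obtained from $K(t)$ by a cyclic extension of degree $p$ followed by $j$ cyclic extensions of degree $\ell$, such that on the $z$-line
\begin{itemize}
\item some point $\alpha\in k$ lies above $t=\tau$;
\item some set $T\subset k\cup\{\infty\}$ of $2\ell^j+2$ points, including $\infty$, lies above $\{0,1,\infty\}$.
\end{itemize}
\end{lemma}

\pf Let $\alpha_0$ be a $p$-th root of $\tau$, and let $k=\Q_p(\alpha_0,\zeta_p,\zeta_\ell)$. We use induction on $j$, proving in addition that $T$ contains two disjoint pairs which are isolated in $U=T\cup\{\alpha\}$. Note that $\alpha\not\in T$, since $\tau\neq 0, 1$.

For $j=0$ take $z^p=t$, $\alpha=\alpha_0$ and $T=\{0,\infty,1,\zeta_p\}$. Reducing the equation $\alpha^p=\tau$ shows that $\alpha\in D$. If $|\alpha-1|\leq|\zeta_p-1|$ then
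\[|\tau-1|=\prod_{i=0}^{p-1}|\alpha-\zeta_p^i|\leq|\zeta_p-1|^p<|p|,\]
contrary to $(4.1)$. Thus $|\zeta_p-1|<|\alpha-1|<1$, so both $\{0,\infty\}$ and $\{\zeta_p,1\}$ are isolated in $U$.

Now suppose that the result holds for $j$. By a change of coordinate defined over $k$ we may assume that the first isolated pair is $\{0,\infty\}$, and that all the other points of $U$, including the second pair $\{a,b\}$, lie in $D$. Let $z'$ be an $\ell$-th root of $z$. The extension $K(z')/K(z)$ is ramified only at the points $0, \infty\in T$, so it lies in $\cal F$.

Since $\ell\neq p$, the function $c\mapsto c^\ell$ is an isometric bijection of $D\cap k$ onto itself. We write $c\mapsto c'$ for its inverse. The inverse image of $T$ on the $z'$-line is
\[T'=\{0,\infty\}\cup\{\zeta_\ell^i\,c'\mid c\in T\cap D,\; 0\leq i<\ell\}.\]
It is contained in $k\cup\{\infty\}$ and has $2\ell^{j+1}+2$ points, and $\alpha'\in k$ lies above $\tau$.

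For each $i$, the pair $\{\zeta_\ell^ia',\zeta_\ell^ib'\}$ satisfies $(4.3)$ in $T'\cup\{\alpha'\}$. Indeed, for points in the same disc $\zeta_\ell^iD$ the inequality follows by isometry from $(4.3)$ for $\{a,b\}$, while all the other finite points are at distance $1$ from this disc. This gives $\ell\geq 2$ disjoint isolated pairs, completing the induction. \done

\begin{prop}
There is an invariant field $F$, with $\Gal(F/K(t))$ of order $p^a\ell^b$ for some $a$ and $b$, which has a component $w$ of positive genus satisfying $|t-\tau|_w<r$.
\end{prop}

\pf Apply Lemma~4.2, and let $B=T\setminus\{\infty\}$. The degree $d$ of $k$ does not depend on $j$, so $N=|B|=2\ell^j+1$ satisfies $(3.1)$ when $j$ is large. The field $F_n$ given by Lemma~3.2 is an abelian extension of $K(z)$ of $p$-power degree, unramified outside $T$, so it lies in $\cal F$. Now take the invariant field $F$ given by Lemma~2.1(b), and extend the component to $F$. \done

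\section{Realisation of $p$-adic fields}

\begin{thm}
Let $p$ and $\ell$ be distinct primes, and let $E\subset K$ be any finite extension of $\Q_p$. Then each of the following classes contains infinitely many symmetric regular dessins with $p$-adic field $E$:
\begin{itemize}
\item[{\rm (a)}] the regular dessins whose automorphism groups are soluble of derived length at most $3$;
\item[{\rm (b)}] the regular dessins whose automorphism groups have order $p^a\ell^b$ for some $a$ and $b$.
\end{itemize}
\end{thm}

[The groups in (b) are also soluble, by Burnside's Theorem.]

\medskip

\pf Let $E=\Q_p(\theta)$ with $|\theta|\leq 1$, and put
\[\tau=1+p+p^2\theta,\qquad s_0=4\tau(1-\tau).\]
Then $\tau$ satisfies $(4.1)$ and generates $E$. If $\sigma\in\Gam_p$ fixes $s_0$ then $\sigma(\tau)$ is $\tau$ or $1-\tau$. The latter is impossible, since $\sigma$ is an isometry and $|1-\tau|<1=|\tau|$. Thus $s_0$ also generates $E$. Choose $r$, with $0<r<1$, less than the distance between any two distinct conjugates of $s_0$.

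Let $F$ and $w$ be given by Proposition~4.1 in case (a), and by Proposition~4.3 in case (b). Since
\[s-s_0=4(t-\tau)(1-t-\tau),\]
we have $|s-s_0|_w<r$. For each conjugate $c$ of $s_0$ define
\[V(c)=\{\hbox{components $v$ of $F$ of positive genus}\mid |s-c|_v<r\}.\]
These sets are mutually disjoint by our choice of $r$, and $V=V(s_0)$ is not empty since it contains $w$. We will show that the field $F_V$ of Lemma~3.1 gives the required dessin. Being unramified over $F$, it lies in $\cal F$.

Let $g\in\Pi$, with image $\sigma\in\Gam_p$. Since $F$ is invariant and $\sigma$ is an isometry of $K$, $g$ permutes the components of $F$ by the rule $|g(f)|_{gv}=|f|_v$, preserving their genera. It fixes $s$, so it sends $V$ to $V(\sigma(s_0))$, and hence
\[g(F_V)=F_{V(\sigma(s_0))}.\]
By Lemma~3.1 a set of components is determined by the corresponding extension of $F$. It follows that
\[g(F_V)=F_V\iff V(\sigma(s_0))=V(s_0)\iff\sigma(s_0)=s_0\iff\sigma\in\Gal(K/E).\eqno(5.1)\]
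Taking $\sigma=1$ in $(5.1)$, we see that $F_V$ is Galois over $K(s)$, so it corresponds to a symmetric regular dessin $\cal D$. Then $(5.1)$ shows that the stabiliser of $\cal D$ in $\Gam_p$ is $\Gal(K/E)$, so the $p$-adic field of $\cal D$ is $E$.

The group ${\rm Aut}\,{\cal D}$ has an elementary abelian normal $\ell$-subgroup $\Gal(F_V/F)$ with quotient $\Gal(F/K(t))$. It therefore has derived length at most $3$ in case (a), and order of the form $p^a\ell^b$ in case (b).

Finally, the field $K\bigl((t/(1-t))^{1/p^h}\bigr)$ is invariant for each $h\geq 0$, and it is cyclic of degree $p^h$ over $K(t)$. We may replace $F$ with its compositum with this field, without losing any of the properties used above. Letting $h$ increase gives dessins with arbitrarily many edges. \done

We can restate this in terms of maps, and also in terms of the underlying curves.

\begin{cor}
Every finite extension $E$ of $\Q_p$ is a completion of the field of definition of an orientably regular map $\cal M$ with $p^a\ell^b$ edges for some $a$ and $b$, and also of one for which ${\rm Aut}^+{\cal M}$ has derived length at most $4$. In each case one can arrange that the underlying curve $X$ has ${\rm Aut}\,X={\rm Aut}^+{\cal M}$, and that the field of moduli of $X$ is the field of definition of $\cal M$.
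\end{cor}

\pf The first assertion follows from Theorem~5.1 on ignoring the vertex colours, as explained in \S 2.

For the second, let $\mu$ and $\nu$ be the ramification indices of $F_V$ above $t=\infty$ and $t=0$, so that $\cal M$ has type $\{2\mu,\nu\}$. Both constructions give $\mu\geq 2$. Increasing $h$ at the end of the preceding proof leaves $\mu$ unchanged and makes $\nu$ divisible by $p^h$, so we may assume that $\nu>4\mu$. The triangle group of type $(2,2\mu,\nu)$ is then a maximal Fuchsian group~\cite{Sin}, so it is the full normaliser of the surface group uniformising $X$. Thus ${\rm Aut}\,X={\rm Aut}^+{\cal M}$, and $s$ is the quotient map $X\to X/{\rm Aut}\,X$. The same applies to each Galois conjugate of $\cal M$. The three ramification indices are distinct, so any isomorphism from $X$ to one of its conjugates is compatible with their Bely\u{\i} functions. Hence $X$ and $\cal M$ have the same stabiliser in $\Gam$. \done

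\section{Galois actions}

\begin{thm}
Every decomposition group in $\Gam$, at a finite or infinite place, acts faithfully on the regular dessins whose automorphism groups have derived length at most $3$. For distinct primes $p$ and $\ell$, every decomposition group at $p$ or at $\ell$ acts faithfully on the regular dessins, and on the orientably regular maps, with $p^a\ell^b$ edges $(a, b\geq 0)$.
\end{thm}

\pf If $1\neq\sigma\in\Gam_p$ then $\sigma$ acts non-trivially on some finite extension $E$ of $\Q_p$, so it moves the dessins and maps with $p$-adic field $E$ given by Theorem~5.1. The other decomposition groups at $p$ are conjugate to $\Gam_p$, and the roles of $p$ and $\ell$ can be interchanged. At the infinite place it is enough to note that complex conjugation sends each map to its mirror image, and that there are chiral generalised Paley maps, such as the embeddings of the complete graph on five vertices~\cite[Example~3.1]{Jon}. \done

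In particular, the fields of definition of the dessins in the first class generate a field which is dense in $\overline\Q_p$ for every $p$. There is no bound on the derived lengths of the decomposition groups of their normal closures, whereas the proof of Proposition~2.2 gives the bound $3$ for metabelian dessins.

A theorem of Beckmann~\cite{Bec} states that a prime which ramifies in the field of moduli of a dessin must divide the order of its monodromy group. For a regular dessin this is the order of its automorphism group, so Theorem~5.1(b) has the following immediate consequence.

\begin{cor}[Chenevier and Clozel~\cite{CC}]
Let $p$ and $\ell$ be distinct primes. Then every finite extension of $\Q_p$ is a completion of a number field in which no finite prime other than $p$ and $\ell$ ramifies. \hfill$\square$
\end{cor}

The proof in~\cite{CC} uses the Galois representations attached to self-dual automorphic forms. The argument given here shows that the fields of definition of regular maps are already sufficient.

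\medskip

\noindent{\bf Remarks. 1.} Theorem~6.1 does not imply that $\Gam$ itself acts faithfully on the soluble regular dessins. A non-trivial closed normal subgroup of $\Gam$ can meet every decomposition group trivially: the subgroup fixing the maximal soluble extension of $\Q$ is an example. The global question is left open.

\smallskip

\noindent{\bf 2.} For regular dessins the derived length $3$ is best possible, by Proposition~2.2. For orientably regular maps, that result and Corollary~5.2 show that the least derived length giving a faithful action of $\Gam_p$ is $3$ or $4$. I do not know which.

\begin{thebibliography}{99}

\bibitem{AI} G.~W.~Anderson and Y.~Ihara, Pro-$l$ branched coverings of ${\bf P}^1$ and higher circular $l$-units, {\it Ann. of Math.} 128 (1988), 271--293.

\bibitem{BPR} M.~Baker, S.~Payne and J.~Rabinoff, On the structure of non-Archimedean analytic curves, in {\it Tropical and Non-Archimedean Geometry}, Contemp. Math. 605, Amer. Math. Soc., 2013, pp.~93--121.

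\bibitem{Bec} S.~Beckmann, Ramified primes in the field of moduli of branched coverings of curves, {\it J. Algebra} 125 (1989), 236--255.

\bibitem{CC} G.~Chenevier and L.~Clozel, Corps de nombres peu ramifi\'es et formes automorphes autoduales, {\it J. Amer. Math. Soc.} 22 (2009), 467--519.

\bibitem{DKU} N.~Daire, F.~Kato and Y.~Uchino, Regular dessins with moduli fields of the form $\Q(\zeta_p,\sqrt[p]{q})$, arXiv:2109.14945.

\bibitem{DM} P.~Deligne and D.~Mumford, The irreducibility of the space of curves of given genus, {\it Publ. Math. IH\'ES} 36 (1969), 75--109.

\bibitem{GJ} G.~Gonz\'alez-Diez and A.~Jaikin-Zapirain, The absolute Galois group acts faithfully on regular dessins and on Beauville surfaces, {\it Proc. London Math. Soc.} 111 (2015), 775--796.

\bibitem{SGA} A.~Grothendieck, {\it Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

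\bibitem{Gro} A.~Grothendieck, Esquisse d'un programme, in {\it Geometric Galois Actions 1}, London Math. Soc. Lecture Note Ser. 242, Cambridge Univ. Press, 1997, pp.~5--48.

\bibitem{Jon} G.~A.~Jones, Characterisations and Galois conjugacy of generalised Paley maps, arXiv preprint, June 2010.

\bibitem{JSW} G.~A.~Jones, M.~Streit and J.~Wolfart, Wilson's map operations on regular dessins and cyclotomic fields of definition, {\it Proc. London Math. Soc.} 100 (2010), 510--532.

\bibitem{JW} G.~A.~Jones and J.~Wolfart, {\it Dessins d'Enfants on Riemann Surfaces}, Springer, 2016.

\bibitem{Lep} E.~Lepage, Resolution of nonsingularities for Mumford curves, {\it Publ. Res. Inst. Math. Sci.} 49 (2013), 861--891.

\bibitem{MT} S.~Mochizuki and S.~Tsujimura, Resolution of nonsingularities, point-theoreticity, and metric-admissibility for $p$-adic hyperbolic curves, RIMS preprint, 2023.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, {\it Cohomology of Number Fields}, 2nd ed., Springer, 2008.

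\bibitem{Sin} D.~Singerman, Finitely maximal Fuchsian groups, {\it J. London Math. Soc.} (2) 6 (1972), 29--38.

\bibitem{Tam} A.~Tamagawa, Resolution of nonsingularities of families of curves, {\it Publ. Res. Inst. Math. Sci.} 40 (2004), 1291--1336.

\end{thebibliography}

\end{document}
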